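\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sc}{\mathrm{R}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cT}{\mathcal T}
\newcommand{\downto}{\searrow}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[Ricci--DeTurck flow and distributional scalar curvature]
{An \texorpdfstring{$L^p$}{Lp}-estimate for the Ricci--DeTurck flow, and a short proof that distributional scalar curvature bounds are preserved}
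\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M^n,h)$ be smooth and closed, and let $g_0\in W^{1,2+2\si}(M)$, $\si>0$, be a metric which is sufficiently close to $h$ in $L^\infty$. Litzinger--Simon (2025) proved that a distributional lower bound for the scalar curvature of $g_0$ holds pointwise along the Ricci--DeTurck flow starting at $g_0$, and that the flow attains $g_0$ in $W^{1,2+\si}$. We deduce both statements from one elementary weighted $L^{1+\si}$-estimate, without using the conjugate heat equation. The argument also gives convergence in $W^{1,2+2\si}$, and a closeness condition which is linear in $\si$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Ricci--DeTurck flow of a non-smooth metric $g_0$ which is \emph{almost continuous}, that is, uniformly close to a smooth background metric $h$. Simon~\cite{Simon} constructed such a flow on a time interval $(0,T]$, where $T=T(n,K_0)$ and $K_0=\sup_M|\Rm(h)|$; the construction is recalled in Section~\ref{sec:L2}. Our purpose is to give a short proof of the following result. Throughout, the norm $|\cdot|$, the connection $\nabla$, the measure $dh$ and the $L^q$-norms $\|\cdot\|_q$ are those of $h$. We write $\Sc_g$ for the scalar curvature of $g$, and $f^-=\max(-f,0)$.

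\begin{thm}\label{main}
Each dimension $n$ has a constant $\kappa(n)>0$ with the following property. Let $(M^n,h)$ be a smooth, connected, closed Riemannian manifold, let $\si\in(0,1]$, and let $g_0\in W^{1,2+2\si}(M)$ be a metric with
\[
  |g_0-h|\le \ep_1(\si,n):=\kappa(n)\,\si .
\]
Then the $h$-Ricci--DeTurck flow $g(t)_{t\in(0,T]}$ of $g_0$ constructed in \cite{Simon} satisfies:
\begin{enumerate}[label=(\roman*)]
\item $g(t)\to g_0$ in $W^{1,2+2\si}(M)$ as $t\downto0$.
\item If $b\in\R$ and $\Sc_{g_0}+b\ge0$ in the distributional sense (Definition~\ref{def:LL}), then $\Sc_{g(t)}+b\ge0$ for all $t\in(0,T]$. The same bound holds for every related Ricci flow $\ell(t)$.
\end{enumerate}
\end{thm}

For $\si<\frac14$, and with $W^{1,2+\si}$ in (i), this is the theorem of Litzinger--Simon \cite[Theorem~1.3]{LS}, whose proof takes $\ep_1\le\si^3$. Following Jiang--Sheng--Zhang~\cite{JSZ}, they pair $\Sc_{g(t)}+b$ with a solution of the conjugate heat equation. In order to let $t\downto0$ in the pairing, they prove pointwise, $L^q$- and $W^{1,2}$-bounds for that solution. These rest on space-time bounds for the curvature, an interpolation inequality of Maz'ja, and two coupled energies. Lee--Litzinger--Simon~\cite{LLS} have since treated $L^\infty\cap W^{1,n}$-metrics, also by way of the backward equation.

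We argue forwards in time instead. The main point is that every \emph{smooth} solution which stays close to $h$ satisfies
\begin{equation}\label{eq:intro}
  \big\|(\Sc_{g(t)}+b)^-\big\|_{1+\si}\le 2e^{C(n,h)t}\,\big\|(\Sc_{g(0)}+b)^-\big\|_{1+\si}.
\end{equation}
The constant involves no derivatives of $g$, and the proof takes one integration by parts and Young's inequality. If $g(0)$ runs through the mollifications of $g_0$, the right hand side tends to zero by Friedrichs' commutator lemma, and (ii) follows. The same calculation, applied to $1+|\nabla g|^2$ in place of $(\Sc_g+b)^-$, leads to (i). Apart from the standard evolution equations, the only fact about the flow which we quote is Simon's existence theorem for smooth initial data. In particular, the local estimates of \cite[Theorems~1.1 and~1.2]{LS} are not needed.

Several ingredients come from earlier work. Weights of the form $1+\Lambda|g-h|^2$ appear in the $L^2$-lemma of Deruelle--Schulze--Simon~\cite{DSS}, of which Lemma~\ref{lem:L2} is a version, and they are used in \cite{LS} to estimate $|\nabla g|^{2+2\si}$. Lamm--Simon~\cite{LammSimon} and \cite{LS} pass from weak to strong convergence at $t=0$ by controlling a norm, as we do. McFeron--Sz\'ekelyhidi~\cite{MS} follow the $L^1$-norm of $\Sc^-$ along the flows of mollified metrics, with a constant which depends on a pointwise lower bound for the initial scalar curvature; see also Lee--Tam~\cite{LT}. Hafemann~\cite{Haf} applied Friedrichs' lemma to the scalar curvature of continuous Sobolev metrics, and Lemma~\ref{lem:moll} is that argument with continuity replaced by closeness to $h$. What we add is the estimate \eqref{eq:intro}, and the observation that it makes the analysis of the backward equation unnecessary.

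The proof of \eqref{eq:intro} uses the strict convexity of $u\mapsto u^{1+\si}$. It therefore says nothing about the case $\si=0$, which is raised as a question in \cite{LS}.

\section{Ricci--DeTurck flow and its evolution equations}\label{sec:evol}

From now on $(M^n,h)$ is closed. Constants $c$ depend only on $n$, constants $C$ depend only on $n$ and $h$, and both may change from line to line.

A smooth family of metrics $g(t)$ solves the \emph{$h$-Ricci--DeTurck flow} \cite{DeTurck} if
\begin{equation}\label{RDTF}\tag{RDTF}
  \partial_t g=-2\Ric(g)+\mathcal L_Wg,\qquad W^k=g^{ij}\big(\Gamma(g)^k_{ij}-\Gamma(h)^k_{ij}\big).
\end{equation}
Pulling $g(t)$ back by diffeomorphisms generated by $-W$ gives a \emph{related Ricci flow} $\ell(t)$. As $\ell(t)$ is isometric to $g(t)$, the two have the same scalar curvature bounds.

Set $\Box:=\partial_t-g^{ij}\nabla_i\nabla_j$. By \cite[Lemma~2.1]{Shi}, \eqref{RDTF} has the form
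\begin{equation}\label{eq:g}
  \Box g=Q(g):=g^{-1}*g^{-1}*\nabla g*\nabla g+g^{-1}*g*\Rm(h),
\end{equation}
where $*$ stands for a universal linear combination of contractions with respect to $h$. Hamilton's formula for the evolution of the scalar curvature \cite{Ham} becomes $\partial_t\Sc_g=\Delta_g\Sc_g+W(\Sc_g)+2|\Ric(g)|_g^2$. Since $\Delta_gf+W(f)=g^{ij}\nabla_i\nabla_jf$ for functions $f$, this says that
\begin{equation}\label{eq:R}
  \Box\,\Sc_g=2|\Ric(g)|^2_g\ge0 .
\end{equation}

Suppose now that $|g-h|\le\ep\le\frac12$. The eigenvalues of $g^{-1}$ with respect to $h$ then lie in $[\frac23,2]$, so every smooth tensor field $Y$ satisfies
\begin{equation}\label{eq:square}
  \Box|Y|^2=2\langle Y,\Box Y\rangle-2g^{ij}\langle\nabla_iY,\nabla_jY\rangle\le2\langle Y,\Box Y\rangle-|\nabla Y|^2 .
\end{equation}
Differentiating \eqref{eq:g} and commuting derivatives gives
\[
  |\Box\nabla g|\le c|\nabla g||\nabla^2g|+c|\nabla g|^3+C(1+|\nabla g|).
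\]
We insert this into \eqref{eq:square} with $Y=\nabla g$, and use $c|\nabla g|^2|\nabla^2g|\le|\nabla^2g|^2+c^2|\nabla g|^4$, to get
\begin{equation}\label{eq:grad}
  \Box\big(1+|\nabla g|^2\big)\le\big(c|\nabla g|^2+C\big)\big(1+|\nabla g|^2\big).
\end{equation}

All of our integral estimates are instances of the next inequality.

\begin{lem}\label{lem:weight}
Let $g(t)$ be a smooth solution of \eqref{RDTF} with $|g-h|\le\ep\le\frac12$, and put
\[
  w=w(g):=1+\ep^{-1}|g-h|^2 .
\]
Then $1\le w\le2$ and $|\nabla w|\le2|\nabla g|$, and every smooth function $U(x,t)\ge0$ satisfies
\begin{equation}\label{eq:weight}
  \frac{d}{dt}\int_M wU\,dh\le\int_M\Big(w\,\Box U+c|\nabla g||\nabla U|+\Big(c-\frac1\ep\Big)|\nabla g|^2U+CU\Big)dh .
\end{equation}
\end{lem}

\begin{proof}
The bounds on $w$ and $\nabla w$ follow from $|g-h|\le\ep$. By \eqref{eq:g} and \eqref{eq:square} with $Y=g-h$, we have $\Box w\le(c-\ep^{-1})|\nabla g|^2+C$. Now integrate the identity
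\[
  \partial_t(wU)=w\,\Box U+U\,\Box w-2g^{ij}\nabla_iw\nabla_jU+g^{ij}\nabla_i\nabla_j(wU).
\]
The third term is at most $c|\nabla g||\nabla U|$, and the integral of the fourth is
\[
  -\int_M\nabla_ig^{ij}\,\nabla_j(wU)\,dh\le c\int_M\big(|\nabla g||\nabla U|+|\nabla g|^2U\big)dh. \qedhere
\]
\end{proof}

\section{Ricci--DeTurck flow of almost continuous metrics}\label{sec:L2}

We use the following existence result, for smooth initial data only.

\begin{thm}[{Simon~\cite[Lemma~5.1 and Theorem~5.2]{Simon}}]\label{thm:Simon}
There is $\ep_0(n)>0$, and for each $0<\ep\le\ep_0(n)$ a time $T(n,\ep,K_0)>0$, such that every smooth metric $g(0)$ with $(1-\ep)h\le g(0)\le(1+\ep)h$ is the initial value of a smooth solution of \eqref{RDTF} on $[0,T(n,\ep,K_0)]$ with
\[
  (1-2\ep)h\le g(t)\le(1+2\ep)h,\qquad |\nabla^jg(t)|^2\le C_j(n,h)\,t^{-j}\quad(j\in\N).
\]
\end{thm}

Note that these solutions satisfy $|g(t)-h|\le2\sqrt n\,\ep$. Put $T:=T(n,\ep_0,K_0)$. The flow of a non-smooth metric $g_0$ is constructed as follows. One takes smooth metrics $g_i$ with
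\begin{equation}\label{eq:approx}
  (1-\ep_0)h\le g_i\le(1+\ep_0)h,\qquad g_i\to g_0\ \text{ in }L^2(M),
\end{equation}
for instance by mollifying, and lets them flow. By the derivative bounds, a subsequence of the solutions $g_i(t)$ converges in $C^\infty_{\mathrm{loc}}(M\times(0,T])$, and $g(t)$ is the limit. The next lemma shows that the choices made here do not matter.

\begin{lem}[{cf.\ \cite[Lemma~6.1]{DSS}}]\label{lem:L2}
There is $\ep_2(n)\in(0,\frac12]$ such that any two smooth solutions $g,\tilde g$ of \eqref{RDTF} on $[0,T]$ with $|g-h|,|\tilde g-h|\le\ep_2$ satisfy
\[
  \|g(t)-\tilde g(t)\|_2^2\le2e^{Ct}\|g(0)-\tilde g(0)\|_2^2 .
\]
\end{lem}

\begin{proof}
Let $D=g-\tilde g$ and $G^2=|\nabla g|^2+|\nabla\tilde g|^2$, and define $w$ with $\ep=\ep_2$. As $g^{-1}-\tilde g^{-1}=-g^{-1}D\tilde g^{-1}$, equation \eqref{eq:g} gives
\[
  \Box D=-(g^{-1}D\tilde g^{-1})^{ij}\nabla_i\nabla_j\tilde g+Q(g)-Q(\tilde g),
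\]
where $|Q(g)-Q(\tilde g)|\le cG|\nabla D|+(cG^2+C)|D|$. We use \eqref{eq:square}, and integrate by parts once in the term containing $\nabla^2\tilde g$. Since $|\nabla w(g)|\le 2G$, the result is
\[
  \int_Mw(g)\,\Box|D|^2dh\le\int_M\Big(-|\nabla D|^2+cG|D||\nabla D|+(cG^2+C)|D|^2\Big)dh .
\]
Hence \eqref{eq:weight} with $U=|D|^2$ and Young's inequality yield
\[
  \frac d{dt}\int_Mw(g)|D|^2dh\le\int_M\big(cG^2-\ep_2^{-1}|\nabla g|^2+C\big)|D|^2dh .
\]
Add the same inequality with $g$ and $\tilde g$ interchanged. If $\ep_2^{-1}\ge2c$, we are left with $\frac d{dt}\int_M(w(g)+w(\tilde g))|D|^2dh\le C\int_M|D|^2dh$, and Gronwall's lemma applies.
\end{proof}

We may take $\ep_0(n)$ so small that $2\sqrt n\,\ep_0\le\ep_2$. For any sequence as in \eqref{eq:approx}, the solutions $g_i(t)$ then form a Cauchy sequence in $C^0([0,T];L^2(M))$, whose limit depends only on $g_0$. So \emph{every} such sequence of solutions converges to the same flow $g(t)$, smoothly for $t>0$, and
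\begin{equation}\label{eq:L2conv}
  g(t)\to g_0\quad\text{in }L^2(M)\text{ as }t\downto0 .
\end{equation}

\section{\texorpdfstring{$L^{1+\si}$}{L(1+sigma)}-estimates and convergence to the initial metric}\label{sec:Lp}

We write $p:=1+\si\in(1,2]$ from now on. We first prove the estimates for smooth solutions, and then pass to the limit.

\begin{thm}\label{thm:Lp}
There is $\lambda(n)\in(0,\ep_0(n)]$ with the following property. Let $g(t)_{t\in[0,S]}$ be a smooth solution of \eqref{RDTF} with $|g(t)-h|\le\ep:=\lambda(n)\si$. Then for all $t\in[0,S]$ and $b\in\R$,
\begin{align}
  \big\|(\Sc_{g(t)}+b)^-\big\|_p^p&\le2e^{Ct}\big\|(\Sc_{g(0)}+b)^-\big\|_p^p,\label{eq:scalar}\\
  E(g(t))&\le e^{Ct}E(g(0)),\label{eq:energy}
\end{align}
where $E(g):=\int_Mw(g)\,(1+|\nabla g|^2)^p\,dh$.
\end{thm}

\begin{proof}
Let $u>0$ be any smooth function with
\begin{equation}\label{eq:sub}
  \Box u\le\big(c|\nabla g|^2+C\big)u,
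\end{equation}
the constants being those of \eqref{eq:grad}. Then $U=u^p$ satisfies
\[
  \Box U=pu^{p-1}\Box u-\frac{\si}{p}\,\frac{g^{ij}\nabla_iU\nabla_jU}{U}\le\big(c|\nabla g|^2+C\big)U-\frac\si3\,\frac{|\nabla U|^2}{U}.
\]
The last term absorbs the mixed term in \eqref{eq:weight}, because
\[
  c|\nabla g||\nabla U|\le\frac\si3\,\frac{|\nabla U|^2}U+\frac{c^2}\si|\nabla g|^2U .
\]
As $1\le w\le 2$ and $\si\le1$, we obtain, for some $c_*=c_*(n)$,
\[
  \frac d{dt}\int_MwU\,dh\le\Big(\frac{c_*}\si-\frac1\ep\Big)\int_M|\nabla g|^2U\,dh+C\int_MwU\,dh .
\]
With $\lambda:=\min(1/c_*,\ep_0)$ the first term on the right is non-positive, and so
\begin{equation}\label{eq:mono}
  e^{-Ct}\int_Mw\,u^p\,dh\quad\text{is non-increasing in }t.
\end{equation}

By \eqref{eq:grad} we may take $u=1+|\nabla g|^2$, which gives \eqref{eq:energy}. Next, for $\eta>0$, the function $\beta(s)=\frac12(\sqrt{s^2+\eta^2}-s)$ is positive, decreasing and convex. By \eqref{eq:R}, $u=\beta(\Sc_g+b)$ satisfies
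\[
  \Box u=\beta'\,\Box\,\Sc_g-\beta''g^{ij}\nabla_i\Sc_g\nabla_j\Sc_g\le0,
\]
and hence \eqref{eq:sub}. Since $\beta(s)\to s^-$ uniformly as $\eta\downto0$, \eqref{eq:mono} gives \eqref{eq:scalar}.
\end{proof}

For the rest of the paper we fix
\[
  \kappa:=\frac{\lambda}{4\sqrt n},\qquad\ep_1=\kappa\si,\qquad\ep=\lambda\si,
\]
and a metric $g_0\in W^{1,2p}(M)$ with $|g_0-h|\le\ep_1$. We will often use the following consequence of dominated convergence, for $1\le q<\infty$:
\begin{equation}\label{eq:DC}
  \sup_k\|a_k\|_\infty<\infty,\ \ a_k\to a\text{ in measure},\ \ v_k\to v\text{ in }L^q
  \ \Longrightarrow\ a_kv_k\to av\text{ in }L^q.
\end{equation}

Choose $0\le\rho\in C_c^\infty(B_1(0))$ with $\int\rho=1$, and let $J_\de v(x)=\int\rho(z)v(x-\de z)\,dz$ on $\R^n$. Let $(\chi_\al)$ be a finite partition of unity on $M$ subordinate to coordinate charts, let $J_\de^\al$ be $J_\de$ acting on components in the $\al$-th chart, and for small $\de>0$ put
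\[
  g_\de:=\sum_\al\chi_\al\,J^\al_\de g_0 .
\]
The triangle inequality and the continuity of $h$ give $|g_\de-h|\le\ep_1+o(1)$ as $\de\downto0$, so we may assume $|g_\de-h|\le2\ep_1$. Moreover,
\begin{equation}\label{eq:moll}
  g_\de\to g_0\text{ in }W^{1,2p},\qquad\|g_\de-g_0\|_{2p}=O(\de),\qquad\|\nabla^2g_\de\|_{2p}=o(\de^{-1}).
\end{equation}
The first two statements are standard. The third follows on taking $v=\partial g_0$ in
\[
  \de\,\partial_kJ_\de v=\int\partial_k\rho(z)\big(v(\cdot-\de z)-v\big)\,dz\to0\quad\text{in }L^{2p}_{\mathrm{loc}}.
\]

Let $g_\de(t)_{t\in[0,T]}$ be the flow of $g_\de$. By Section~\ref{sec:L2}, $g_\de(t)\to g(t)$ smoothly for each $t>0$. Theorem~\ref{thm:Simon} with the parameter $2\ep_1$, and the uniqueness in Lemma~\ref{lem:L2}, give a time $S\in(0,T]$, independent of $\de$, such that $|g_\de(t)-h|\le4\sqrt n\,\ep_1=\ep$ on $[0,S]$. Thus Theorem~\ref{thm:Lp} applies to each $g_\de(t)$ on $[0,S]$.

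\begin{proof}[Proof of Theorem~\ref{main}\,(i)]
By \eqref{eq:DC} and \eqref{eq:moll}, $E(g_\de)\to E(g_0)$. Letting $\de\downto0$ in \eqref{eq:energy}, we find that
\[
  E(g(t))\le e^{Ct}E(g_0)\qquad\text{for }t\in(0,S].
\]
So $\nabla g(t)$ is bounded in $L^{2p}$. By \eqref{eq:L2conv} and the uniform bound on $g(t)$, it follows that $g(t)\to g_0$ strongly and $\nabla g(t)\rightharpoonup\nabla g_0$ weakly in $L^{2p}$ as $t\downto0$. Setting $g(0):=g_0$, consider the sections
\[
  X(t):=w(g(t))^{\frac1{2p}}\,\big(1,\nabla g(t)\big)
\]
of $\R\oplus(T^*M)^{\otimes3}$, for which $\|X(t)\|_{2p}^{2p}=E(g(t))$. The scalar factors lie in $[1,2]$ and converge in measure. Applying \eqref{eq:DC} to their products with a test section, we see that $X(t)\rightharpoonup X(0)$ weakly in $L^{2p}$. We also have $\limsup_{t\downto0}\|X(t)\|_{2p}\le\|X(0)\|_{2p}$. Since $L^{2p}$ is uniformly convex, $X(t)\to X(0)$ strongly. Dividing by the scalar factors and using \eqref{eq:DC} once more, we conclude that $\nabla g(t)\to\nabla g_0$ in $L^{2p}$.
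\end{proof}

\section{Preservation of distributional scalar curvature bounds}\label{sec:scalar}

In view of \eqref{eq:scalar}, it remains to show that $(\Sc_{g_\de}+b)^-\to0$ in $L^p$. This no longer involves the flow. For a metric $g$ let $\cT^k_{ij}=\frac12g^{kl}(\nabla_ig_{jl}+\nabla_jg_{il}-\nabla_lg_{ij})$ and
\begin{align*}
  Z^k&=g^{ij}\cT^k_{ij}-g^{ik}\cT^j_{ji},\\
  L&=g^{ij}\Ric(h)_{ij}-(\nabla_kg^{ij})\cT^k_{ij}+(\nabla_kg^{ik})\cT^j_{ji}
  +g^{ij}\big(\cT^k_{kl}\cT^l_{ij}-\cT^k_{jl}\cT^l_{ik}\big).
\end{align*}
We use the conventions of \cite{LL}, so that $\Sc_g=\Div_hZ+L$ when $g$ is smooth.

\begin{defi}[Lee--LeFloch~\cite{LL}]\label{def:LL}
Let $g\in W^{1,2}(M)$ be a metric which is uniformly equivalent to $h$, and let $\mu=\frac{dg}{dh}$ be its volume density. Then $\Sc_g+b\ge0$ holds \emph{in the distributional sense} if
\begin{equation}\label{eq:LL}
  \int_M\big(-Z^k\nabla_k\psi+(L+b)\psi\big)\,dh\ge0
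\end{equation}
whenever $\psi=\varphi\mu$ with $0\le\varphi\in C^\infty(M)$.
\end{defi}

In this case \eqref{eq:LL} also holds for every smooth $\psi\ge0$. Indeed, mollifying $\psi/\mu\in W^{1,2}\cap L^\infty$ gives uniformly bounded smooth functions $\varphi_k\ge0$ which converge to $\psi/\mu$ in $W^{1,2}$. By \eqref{eq:DC}, $\varphi_k\mu\to\psi$ in $W^{1,2}$, and we may pass to the limit in \eqref{eq:LL} because $Z\in L^2$ and $L\in L^1$. So $\Div_hZ+L+b$ is a non-negative distribution.

For $a\in W^{1,2}$ and $v\in L^2$, define the distribution $a\,\partial_kv:=\partial_k(av)-v\,\partial_ka$, as usual. We have $Z^k=A^{klij}(g)\nabla_lg_{ij}$ with $A^{klij}(g)=g^{ki}g^{lj}-g^{kl}g^{ij}$. Hence, for smooth and non-smooth $g$ alike,
\begin{equation}\label{eq:AB}
  \Div_hZ+L=A(g)\nabla^2g+B(g),
\end{equation}
where $B(g)$ is the sum of $g^{ij}\Ric(h)_{ij}$ and a quadratic form in $\nabla g$ whose coefficients are polynomials in $g^{-1}$.

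We need the commutator lemma of Friedrichs~\cite{Fr}, in the form found in DiPerna--Lions~\cite[Lemma~II.1]{DL}, and we include its proof.

\begin{lem}\label{lem:Fr}
If $a\in W^{1,2p}_{\mathrm{loc}}$ and $v\in L^{2p}_{\mathrm{loc}}$ on an open subset of $\R^n$, then
\[
  a\,\partial_kJ_\de v-J_\de(a\,\partial_kv)\to0\quad\text{in }L^p_{\mathrm{loc}}\text{ as }\de\downto0 .
\]
\end{lem}

\begin{proof}
At a point $x$, the expression equals
\[
  \int\partial_k\rho(z)\,\frac{a(x)-a(x-\de z)}{\de}\,v(x-\de z)\,dz+J_\de(v\,\partial_ka)(x).
\]
The difference quotient tends to $z^l\partial_la$ and $v(\cdot-\de z)$ tends to $v$, both in $L^{2p}_{\mathrm{loc}}$ and uniformly for $|z|\le1$. So the first term converges in $L^p_{\mathrm{loc}}$ to $v\,\partial_la\int z^l\partial_k\rho\,dz=-v\,\partial_ka$, while the second converges to $v\,\partial_ka$.
\end{proof}

\begin{lem}[cf.\ \cite{Haf}]\label{lem:moll}
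If $\Sc_{g_0}+b\ge0$ in the distributional sense, then $\|(\Sc_{g_\de}+b)^-\|_p\to0$ as $\de\downto0$.
\end{lem}

\begin{proof}
Put $A_0=A(g_0)\in W^{1,2p}\cap L^\infty$ and $f=B(g_0)+b\in L^p$. By \eqref{eq:AB}, $A_0\nabla^2g_0+f$ is a non-negative distribution, so its mollification in any chart is a non-negative function. Write $\simeq$ for equality up to a term which tends to zero in $L^p(M)$. It suffices to show that
\begin{align*}
  \Sc_{g_\de}+b\ &\simeq\ A_0\nabla^2g_\de+f\\
  &\simeq\ \sum_\al\chi_\al\big(A_0\nabla^2J^\al_\de g_0+f\big)
  \ \simeq\ \sum_\al\chi_\al\,J^\al_\de\big(A_0\nabla^2g_0+f\big).
\end{align*}

For the first step we apply \eqref{eq:AB} to $g_\de$. By \eqref{eq:DC} and \eqref{eq:moll}, $B(g_\de)\to B(g_0)$ in $L^p$, and
\[
  \big\|(A(g_\de)-A_0)\nabla^2g_\de\big\|_p\le c\,\|g_\de-g_0\|_{2p}\,\|\nabla^2g_\de\|_{2p}\to0 .
\]

For the second step, expand $\nabla^2g_\de$ by the product rule. As $J^\al_\de g_0\to g_0$ in $W^{1,2p}$ near $\supp\chi_\al$, the terms in which a derivative falls on $\chi_\al$ converge in $L^{2p}$. Their limits add up to zero, since $\sum_\al\nabla\chi_\al=0$ and $\sum_\al\nabla^2\chi_\al=0$.

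For the third step, write $\nabla^2=\partial^2+P$ in the $\al$-th chart, where $P$ is a first order operator with smooth coefficients. Lemma~\ref{lem:Fr}, applied to the components of $A_0$ and $\partial g_0$, shows that $A_0\partial^2J^\al_\de g_0-J^\al_\de(A_0\partial^2g_0)\to0$ in $L^p(\supp\chi_\al)$. The remaining terms on the two sides are $A_0PJ^\al_\de g_0+f$ and $J^\al_\de(A_0Pg_0+f)$, and both converge in this space to $A_0Pg_0+f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(ii)]
For $t\in(0,S]$, the smooth convergence $g_\de(t)\to g(t)$, the estimate \eqref{eq:scalar} and Lemma~\ref{lem:moll} give
\[
  \big\|(\Sc_{g(t)}+b)^-\big\|_p^p=\lim_{\de\downto0}\big\|(\Sc_{g_\de(t)}+b)^-\big\|_p^p
  \le2e^{Ct}\lim_{\de\downto0}\big\|(\Sc_{g_\de}+b)^-\big\|_p^p=0 .
\]
Thus $\Sc_{g(t)}+b\ge0$ on $(0,S]$. By \eqref{eq:R} and the maximum principle, this bound persists up to time $T$. It also holds for any related Ricci flow, since $\ell(t)$ is isometric to $g(t)$.
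\end{proof}

\end{document}
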